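\documentclass[11pt]{article}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\co}{\mathcal O}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}
\title{A short proof of the nonexistence of two classes of generalized bent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Deng proved that no generalized bent function from $\Z_q^n$ to $\Z_q$ exists when $q=2p^e$, the prime $p$ is $7$ modulo $8$, the order of $2$ modulo $p^e$ is $\phi(p^e)/2$, and $n$ is the order of a prime above $2$ in the class group of $\Q(\sqrt{-p})$. We give a short proof of this theorem, replacing their partition of $\Z_q^n$ by one congruence for a sum of reciprocals of Fourier coefficients. The same congruence excludes $n=1$ for every $q\equiv2\pmod4$. The last section treats functions from $\Z_2^n$ to $\Z_m$.
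\end{abstract}

\section{Introduction}

Write $\Z_q=\Z/q\Z$. A function from $\Z_2^n$ to $\Z_2$ is bent if all its Fourier coefficients have the same absolute value. The notion is due to Rothaus \cite{Rothaus}, who showed that such functions exist exactly for even $n$. Kumar, Scholtz and Welch \cite{Kumar} extended it to functions from $\Z_q^n$ to $\Z_q$. They constructed these generalized bent functions (GBFs) whenever $n$ is even or $q\not\equiv2\pmod4$.

For the remaining parameters, one can often show that $\alpha\overline\alpha=q^n$ has no solution in the cyclotomic integers, so that not even one Fourier coefficient can have the required size. The theorem of Li and Deng \cite{L-D} concerns the first odd $n$ for which solutions do exist. Its proof determines all possible coefficients, partitions $\Z_q^n$ according to sign patterns among them, and counts the parts. This technique, now called the element partition method, is also used in \cite{Lv-Li,Y-D}.

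We show that it can be avoided. The bent condition turns complex conjugates of Fourier coefficients into reciprocals, and a sum of $2^n$ congruent reciprocals vanishes modulo a prime above $2$. Together with Parseval's identity, this forces some coefficient to be divisible by $2$. Half of that coefficient is then a solution of a smaller norm equation, which has none.

Section 2 recalls the earlier results and states the theorem, and Section 3 proves it. Section 4 deals with functions from $\Z_2^n$ to $\Z_m$. We close with the limits of the argument.

\section{Previous Work and the Main Result}

Let $\zeta_q=\exp(2\pi i/q)$. For $f\colon\Z_q^n\to\Z_q$ and $\lambda\in\Z_q^n$ put
\[
F(\lambda)=\sum_{x\in\Z_q^n}\zeta_q^{f(x)-x\cdot\lambda}\in\Z[\zeta_q].
\]
We call $f$ a GBF of type $[n,q]$ if $F(\lambda)\overline{F(\lambda)}=q^n$ for all $\lambda$.

For a prime $p\equiv7\pmod8$, the ideal $(2)$ factors in $\Q(\sqrt{-p})$ as $\fp\overline\fp$ with $\fp\ne\overline\fp$. Let $t_p$ be the order of $\fp$ in the class group. The class number of $\Q(\sqrt{-p})$ is odd by genus theory (see also \cite[Theorem 10.4(b)]{Wash}), so $t_p$ is odd.

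The following results are the closest to ours. None of them is assumed in the proofs.

\medskip
(1) Feng \cite{Feng} showed by means of the norm equation that, if $2$ has order $\phi(p^e)/2$ modulo $p^e$, there is no GBF of type $[n,2p^e]$ for odd $n<t_p$.

\medskip
(2) Pei \cite{Pei} excluded type $[1,14]$. Ikeda \cite{Ikeda} excluded type $[1,2N]$ for odd $N$ whenever each prime $r\mid N$ has a power congruent to $-1$ modulo the part of $N$ prime to $r$. Jiang and Deng \cite{J-D} excluded type $[3,2\cdot23^e]$.

\medskip
(3) Li and Deng \cite{L-D} added the case $n=t_p$ to (1). Lv and Li \cite{Lv-Li} and Ying and Deng \cite{Y-D} applied the same partition to other moduli. The latter paper also excludes type $[1,2\cdot3^a7^b]$, using explicit computations in cyclotomic fields.

\medskip
(4) Leung and Schmidt \cite{L-S} obtained more general restrictions for $q=2p^e$ and odd $n$, among them $p\le2^{2n}+2^n+1$. Their tools include bounds for the coefficient vectors of cyclotomic integers of given absolute value.

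\medskip
We prove the theorem of Li and Deng in the following form, which includes (1).

\begin{thm}\label{main}
Let $p\equiv7\pmod8$ be a prime such that $2$ has order $\frac{p-1}2$ modulo $p$, and let $e\ge1$. If $e\ge2$, suppose also that $2^{p-1}\not\equiv1\pmod{p^2}$. Then there is no GBF of type $[n,2p^e]$ for any odd $n\le t_p$. In particular, there is none of type $[t_p,2p^e]$.
\end{thm}

\begin{rmk}\label{order}
The hypotheses imply that $2$ has order $\phi(p^e)/2$ modulo $p^e$. Indeed, for $e\ge2$ they give $2^{(p-1)/2}=1+cp$ with $p\nmid c$, and such a number has order $p^{e-1}$ modulo $p^e$.
\end{rmk}

\begin{rmk}
The proof consists of two lemmas. Lemma~\ref{norm} is Feng's descent argument \cite{Feng}, also used in \cite{L-D}, and we prove it for completeness. Lemma~\ref{even} is the simplification. It replaces the list of possible coefficients, the relation $F(\lambda+v)=\pm F(\lambda)$, and the whole partition and count in \cite[Section 3]{L-D}.

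Within Lemma~\ref{even}, the congruence \eqref{cong} goes back to \cite{Ikeda,J-D}. Separating the Sylow $2$-subgroup from the odd part of the group is a standard device, which to our recollection also occurs in \cite{L-S}; we have not made a line-by-line comparison with that paper. The step we contribute is the use of reciprocals in \eqref{recip}.
\end{rmk}

Lemma~\ref{even} makes no assumption on the odd part of $q$. It therefore also gives the following statement, which contains the results for $n=1$ in (2) and (3). We have not seen it in the literature for general $N$.

\begin{cor}\label{one}
For every odd $N\ge1$, there is no GBF of type $[1,2N]$.
\end{cor}

\section{Proof of Theorem~\ref{main}}

We use only basic facts on cyclotomic fields, for which see \cite[Chapters 1 and 2]{Wash}.

Let $p$ and $e$ be as in Theorem~\ref{main}. Put $\zeta=\zeta_{p^e}$, $K=\Q(\zeta)$ and $L=\Q(\sqrt{-p})$, so that $\co_K=\Z[\zeta]=\Z[\zeta_{2p^e}]$. By Remark~\ref{order}, the automorphism $\sigma\colon\zeta\mapsto\zeta^2$ has order $\phi(p^e)/2$, which is odd. Its fixed field is thus $L$, the only quadratic subfield of $K$.

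Since $\sigma$ is the Frobenius automorphism at $2$, there are exactly two primes of $K$ above $2$, and $\sigma$ fixes both. They are $\fp\co_K$ and $\overline\fp\co_K$, and their intersection is $2\co_K$. Also, $\sigma$ fixes the only prime of $K$ above $p$.

\begin{lem}\label{norm}
Suppose that $\alpha\in\co_K$ and $\alpha\overline\alpha=2^kp^l$, where $k\ge1$ is odd and $l\ge0$. Then $k\ge t_p$.
\end{lem}

\begin{proof}
Every prime factor of $(\alpha)$ is fixed by $\sigma$, so $u=\sigma(\alpha)/\alpha$ is a unit. Complex conjugation commutes with $\mathrm{Gal}(K/\Q)$ and $\alpha\overline\alpha$ is rational, so all conjugates of $u$ have absolute value $1$. By Kronecker's theorem \cite[Lemma 1.6]{Wash}, $u$ is a root of unity, say $u=\pm\zeta^j$. Then $\beta=\zeta^{-j}\alpha$ satisfies $\sigma(\beta)=\pm\beta$, and the sign is $+$ because $\sigma$ has odd order. Hence $\beta\in\co_L$.

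From $\beta\overline\beta=2^kp^l$ we get $\beta\co_L=\fp^a\,\overline\fp^{\,b}(\sqrt{-p})^l$ with $a,b\ge0$ and $a+b=k$. As $\fp\overline\fp=(2)$, the ideal $\fp^{|a-b|}$ is principal. Since $k$ is odd, $a\ne b$. Therefore $t_p\le|a-b|\le k$.
\end{proof}

The next lemma is independent of the above setting.

\begin{lem}\label{even}
Let $q=2N$ with $N$ odd, let $n\ge1$, and let $f$ be a GBF of type $[n,q]$. For each prime $\fP$ of $\Z[\zeta_q]$ above $2$ there is a $\lambda$ with $F(\lambda)\in\fP\cap\overline\fP$.
\end{lem}

\begin{proof}
Consider the subgroups $V=N\Z_q^n$ and $H=2\Z_q^n$, of orders $2^n$ and $N^n$, and put
\[
g(\lambda)=\sum_{x\in H}\zeta_q^{f(x)-x\cdot\lambda}.
\]
For $v\in V$ we have $\zeta_q^{-x\cdot v}=\pm1$, so
\begin{equation}\label{cong}
F(\lambda+v)\equiv F(\lambda)\pmod2.
\end{equation}
Moreover $\sum_{v\in V}\zeta_q^{-x\cdot v}=\prod_{j=1}^n(1+(-1)^{x_j})$ is $2^n$ for $x\in H$ and $0$ otherwise. Hence $2^ng(\lambda)=\sum_{v\in V}F(\lambda+v)$. Conjugating this identity and substituting $\overline F=2^nN^n/F$ gives
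\begin{equation}\label{recip}
\overline{g(\lambda)}=N^n\sum_{v\in V}\frac1{F(\lambda+v)}.
\end{equation}

As $N$ is odd, the maps $x\mapsto\zeta_q^{x\cdot\lambda}$ with $\lambda\in H$ are the distinct characters of $H$. By Parseval's identity, $\sum_{\lambda\in H}g(\lambda)\overline{g(\lambda)}=N^{2n}$, an odd number. We can therefore fix $\lambda$ with $g(\lambda)\overline{g(\lambda)}\notin\fP$. Then $\overline{g(\lambda)}$ lies in neither $\fP$ nor $\overline\fP$.

Let $\fQ$ be $\fP$ or $\overline\fP$, and suppose that $F(\lambda)\notin\fQ$. By \eqref{cong}, the $2^n$ denominators in \eqref{recip} all have the same nonzero residue modulo $\fQ$. Reducing \eqref{recip} gives
\[
\overline{g(\lambda)}\equiv N^n\,2^n\,F(\lambda)^{-1}\equiv0\pmod{\fQ},
\]
contrary to the choice of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f$ be a GBF of type $[n,2p^e]$ with $n$ odd. By Lemma~\ref{even} with $\fP=\fp\co_K$, some $F(\lambda)$ equals $2\alpha$ with $\alpha\in\co_K$. Then $\alpha\overline\alpha=2^{n-2}p^{en}$. This is an algebraic integer, so $n\ge3$, and Lemma~\ref{norm} gives $n-2\ge t_p$. Thus $n>t_p$.
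\end{proof}

\begin{proof}[Proof of Corollary~\ref{one}]
Given a GBF of type $[1,2N]$, take $\fP$ and $\lambda$ as in Lemma~\ref{even}. Both $F(\lambda)$ and $\overline{F(\lambda)}$ lie in $\fP$, so their product $2N$ lies in $\fP^2$. This is impossible, because $N$ is odd and $2$ is unramified in $\Q(\zeta_{2N})=\Q(\zeta_N)$.
\end{proof}

\section{GBFs from $\Z_2^n$ to $\Z_m$}

A function $f\colon\Z_2^n\to\Z_m$ is called a GBF if
\[
F(\lambda)=\sum_{x\in\Z_2^n}\zeta_m^{f(x)}(-1)^{x\cdot\lambda}
\]
satisfies $F(\lambda)\overline{F(\lambda)}=2^n$ for all $\lambda\in\Z_2^n$. See \cite{L-F-F,L-W} for nonexistence results in this setting. The second theorem of Li and Deng is the case $n=t_p$ of the next statement. Here the group has no odd part, and Parseval's identity is not needed.

\begin{thm}\label{second}
Let $p$ and $e$ be as in Theorem~\ref{main}. There is no GBF from $\Z_2^n$ to $\Z_{2p^e}$ for any odd $n\le t_p$.
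\end{thm}

\begin{proof}
Let $m=2p^e$ and let $f$ be such a GBF with $n$ odd. We have $F(\lambda)\equiv F(0)\pmod2$ for all $\lambda$, and $\sum_\lambda F(\lambda)=2^n\zeta_m^{f(0)}$. Conjugating the last identity gives
\[
\zeta_m^{-f(0)}=\sum_{\lambda\in\Z_2^n}\frac1{F(\lambda)}.
\]
If $F(0)\notin\fQ$ for a prime $\fQ$ of $K$ above $2$, the right side is congruent to $2^nF(0)^{-1}\equiv0$ modulo $\fQ$, while the left side is a unit. So $F(0)$ lies in both primes above $2$, that is, $F(0)=2\alpha$ with $\alpha\in\co_K$. Now $\alpha\overline\alpha=2^{n-2}$, so $n\ge3$, and Lemma~\ref{norm} gives $n-2\ge t_p$.
\end{proof}

\section{Conclusion and future work}

Both theorems of Li and Deng follow from one observation: under their hypotheses, a GBF has a Fourier coefficient divisible by $2$. This moves Feng's bound up by one odd dimension.

The argument stops there. If $\gamma$ generates $\fp^{t_p}$ and $n\ge t_p+2$ is odd, then $2^{(n-t_p)/2}\gamma\,(\sqrt{-p})^{en}$ is divisible by $2$ and has absolute value $(2p^e)^{n/2}$, so the two lemmas no longer conflict. Larger $n$ would require further relations among the coefficients. When $2$ has smaller order modulo $p^e$, Lemma~\ref{even} still holds, and what remains is to decide whether $\alpha\overline\alpha=q^n$ has a solution in $\fP\cap\overline\fP$.

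\end{document}
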